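\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\T}{\otimes}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
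\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\oS}{\overline S}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\oN}{\overline{\mathcal N}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[PBW graded characters and non-polyhedral cones]
{PBW graded characters, elliptic curves and non-polyhedral cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In types $A$, $C$ and $G_2$ the graded characters of PBW degenerate
representations count lattice points in polytopes. We show that in type
$E_8$ these characters are not polyhedral even asymptotically: the highest
weights, weights and degrees that occur in them generate a cone whose closure
is not polyhedral. Hence the generating function of the characters is
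irrational, and no homogeneous monomial order gives a polyhedral
Newton--Okounkov cone. We also find highest weights $\la$ such that no rational
polytope computes the characters attached to the multiples of $\la$. The proofs
use two vector bundles on a blow-up of the plane at nine points.
\end{abstract}

\maketitle

\section*{Introduction}
In \cite{F2} Feigin described the graph closures of birational maps to PBW
degenerate flag varieties of type $A$. His description rests on a family of
polytopes, whose lattice points label bases of degenerate representations and
produce flat toric degenerations. The model for this picture is the theory of
FFLV polytopes, available in types $A$, $C$ and $G_2$
\cite{FFL1,FFL2,FFL3,G1}. Its extension to all simple Lie algebras is a basic
problem of the subject, going back to Vinberg's conjectures (see \cite{G2})
and to \cite{F1}. Partial results in orthogonal types can be found in
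\cite{BK,G2,M}.

We consider a very weak form of this problem, which asks for no bases and no
Minkowski property. Can polyhedra describe, at least asymptotically, which
weights occur in which PBW degrees? The answer turns out to be negative.

Let $\fg=\fn_-\oplus\mathfrak b$ be a complex simple Lie algebra, $G$ the
simply connected group, and $L_\la$ the irreducible module with highest weight
vector $\ell_\la$. The PBW filtration consists of the spaces
$L_\la(r)=\mathrm U(\fn_-)_{\le r}\ell_\la$, and $L^a_\la$ is the associated
graded space. Let $c(\la,\mu,r)$ be the dimension of its component of weight
$\mu$ and degree $r$. We write $\Sigma$ for the closed convex cone generated by
the triples $(\la,\mu,r)$ with $c(\la,\mu,r)\ne0$.

From now on $\fg$ is of type $E_8$, with the Bourbaki numbering of the nodes.
The \emph{depth} $\gamma$ of a weight $\mu$ of $L_\la$ is the coefficient of
$\alpha_5$ in $\la-\mu$. Put
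\[
h(\la)=\max\{r-\gamma/2:\ c(\la,\mu,r)\neq0\},\qquad
\bar h(\la)=\lim_{n\to\infty}h(n\la)/n .
\]
In types $A$, $C$ and $G_2$ any maximum of this kind is linear in $\la$, by the
Minkowski property. Without the term $\gamma/2$ the maximum is linear in every
type \cite{BBDF} (see also \cite{CF}). Our main result shows that $\bar h$
behaves quite differently.

\begin{theoremA}\label{thm:A}
For integers $k,a,b\ge0$ define $\ve(k,a,b)$ by
\[
\bar h(k\om_3+a\om_4+b\om_5)=\tfrac83k+3a+2b-\ve(k,a,b).
\]
Then $\ve(0,a,b)=0$. For each $k>0$ all the numbers $\ve(k,a,b)$ are positive,
and they tend to zero as $a,b\to\infty$.
\end{theoremA}

A piecewise linear function cannot behave in this way, which leads to the
following theorem.

\begin{theoremA}\label{thm:B}
In type $E_8$ the cone $\Sigma$ is not polyhedral. The generating function
$\sum c(\la,\mu,r)\,x^\la z^{\la-\mu}q^r$ is not rational.
\end{theoremA}

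Thus no finite system of linear inequalities, in $\la$ and any number of
auxiliary variables, describes the PBW graded characters. One could still hope
to choose a separate polytope for each highest weight. This fails as well.

\begin{theoremA}\label{thm:C}
Let $\la=a\om_4+b\om_5$ with $a,b\ge1$. The function
$(n,\mu,r)\mapsto c(n\la,\mu,r)$ is not the Hilbert function of any finitely
generated commutative multigraded algebra.
\end{theoremA}

We prove these theorems by reducing the computation of $h$ to a rational
surface that contains an elliptic curve with non-torsion normal bundle. The
use of non-torsion line bundles on elliptic curves to obstruct finite
generation is classical \cite{Z}. Our curve is a fiber of the elliptic
fibration on a five point blow-up of $\Gr(2,5)$ studied in \cite{CP}; other
blow-ups of Grassmannians at points are treated in \cite{MR}. Proposition
\ref{prop:psef} is modelled on results of Nakayama \cite{N} and of H\"oring and
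Peternell \cite{HP} on pseudoeffective stable bundles, with a nef class of
square zero in place of an ample one. Its proof uses Viehweg's fiber product
trick \cite{V}.

Section \ref{sec:comb} contains two lemmas on counting functions. In Section
\ref{sec:rep} we express $h$ in terms of explicit polynomials. In Section
\ref{sec:geom} we construct the surface and prove Theorems \ref{thm:A} and
\ref{thm:B}. Theorem \ref{thm:C} is proved in Section \ref{sec:fixed}.

\section{Combinatorics}\label{sec:comb}
The first lemma detects irrationality of a series from its support.

\begin{lem}\label{lem:rational}
Let $c:\bZ_{\ge0}^d\to\bZ_{\ge0}$ be a function of polynomial growth whose
support is a monoid. If the series $F=\sum c(u)z^u$ is rational, then the
closed cone $\Sigma_c$ generated by the support is polyhedral.
\end{lem}
\begin{proof}
Write $F=F_1/F_2$ with coprime polynomials, so that $F_2(0)\neq0$. Let $K$ be
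the cone generated by the exponents of $F_2$. The support of $c$ lies in
finitely many translates of $K$. Since it is a monoid, $\Sigma_c\subset K$.

For the opposite inclusion we use a standard argument with amoebas
(cf.\ \cite{FPT}). Let $\Omega$ be the open convex cone of linear forms that
are positive on $\Sigma_c\setminus\{0\}$. The series converges on the domain
$\{z:(-\log|z_i|)_i\in\Omega\}$, so $F_2$ has no zeros there. This domain
retracts onto a torus near the origin. Hence $F_2$ has winding number zero
along all loops in it. Take an integral $v\in\Omega$ and a general point
$\theta$ of the unit torus. The Laurent polynomial
$F_2(\theta_1t^{v_1},\dots,\theta_dt^{v_d})$ has winding number zero on small
circles, so it has no pole at $t=0$. Therefore $v\ge0$ on $K$, and
$K\subset\Sigma_c$.
\end{proof}

The second lemma compares a face of a graded algebra with the layers next to
it.

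\begin{lem}\label{lem:layers}
Let $R\ne0$ be a finitely generated commutative algebra graded by pairs
$(n,\delta)\in\bZ_{\ge0}\times\frac12\bZ_{\ge0}$, finite-dimensional for each
$n$. Let $d_j(n)$ be the total dimension of the components with first degree
at most $n$ and second degree at most $j$. Then $d_1(n)/d_0(n)$ is bounded,
and $d_0(n-n_0)/d_0(n)\to1$ for each $n_0$.
\end{lem}
\begin{proof}
The part with $\delta=0$ is a finitely generated algebra, so $d_0(n)$ is
asymptotic to a positive multiple of a power of $n$. The part with
$\delta\le1$ is a finitely generated module over it.
\end{proof}

\section{Representation theory}\label{sec:rep}
\subsection{The function $h$}
We work in the algebra $\bigoplus_\la L_\la^*$ of sections of line bundles on
$G/B$. For a nonzero $f\in L_\la^*$ let $\ord f$ be the least $r$ such that
$f$ is nonzero on $L_\la(r)$. This is the multiplicity of the section $f$ at
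the base point, so it is additive in products. We have $c(\la,\mu,r)\ne0$ if
and only if some $f$ supported on the weight $\mu$ has order $r$. In
particular, the support of $c$ is a monoid.

We call $f$ \emph{homogeneous} if it is supported on the weights of a single
depth $\gamma=\gamma(f)$. Then $h(\la)$ is the maximum of
$\ord f-\gamma(f)/2$ over the nonzero homogeneous $f\in L_\la^*$.

\begin{lem}\label{lem:h}
The limit $\bar h$ exists, is superadditive and satisfies $h\le\bar h$. For a
dominant weight $\la$, the number $\bar h(\la)$ is the maximum of $r-\gamma/2$
over the points $(\la,\mu,r)\in\Sigma$.
\end{lem}
\begin{proof}
The function $h$ is nonnegative and superadditive. Let $\nu$ be dominant and
let $d$ be the height of $\nu-w_0\nu$. We claim that
$h(\la+\nu)\le h(\la)+d$. Induction on $r$ gives
\[
L_\la(r)\T L_\nu\subset\mathrm U(\fn_-)_{\le r}(\ell_\la\T L_\nu).
\]
So the surjection $L_\la\T L_\nu\to L_{\la+\nu}$ maps this space into
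$L_{\la+\nu}(r+d)$. A vector of depth $\gamma$ in $L_{\la+\nu}$ is a sum of
images of tensors whose first factor has depth at most $\gamma$, and hence PBW
degree at most $h(\la)+\gamma/2$. This proves the claim.

It follows that $\bar h(\la)=\sup_nh(n\la)/n$ extends to a homogeneous concave
Lipschitz function on the real dominant cone. Therefore the inequality
$r-\gamma/2\le\bar h(\la)$ holds on all of $\Sigma$. It is sharp on each
slice, because the slices are compact.
\end{proof}

\subsection{Invariant functionals}
Consider the maximal parabolic subalgebra of the node $5$. The derived group
of its Levi factor is $SL(A)\times SL(V)$ with $\dim A=4$ and $\dim V=5$. Here
$V$, $W=\wedge^2V$ and $\wedge^3V$ have highest weights $\om_2$, $\om_4$ and
$\om_3$. The opposite radical is graded by depth,
\[
\fu=\fu_1\oplus\dots\oplus\fu_5\subset\fn_-,\qquad \fu_1=A\T W,
\]
and we put $\fu'=\fu_2\oplus\dots\oplus\fu_5$. Let $V_2\subset V_3$ be the
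standard flag in $V$. Fix a nonzero $e\in\wedge^2V_2$ and
$v_0\in V_3\setminus V_2$. A root vector of weight $-\alpha_5$ has the form
$y_0\T e$ with $y_0\in A$.

We call $f\in L_\la^*$ \emph{invariant} if it vanishes on $\fu'L_\la$. For
$z\in\fu'$ the operator $f\mapsto f\circ z$ is a derivation of
$\bigoplus L_\la^*$.

\begin{lem}\label{lem:inv}
Let $f_1,\dots,f_s\in\bigoplus L^*_\la$ be not all zero. There is a product
$z$ of root vectors of $\fu'$ such that the $f_i\circ z$ are invariant and not
all zero. If $f$ is homogeneous and $f\circ z\ne0$, then passing from $f$ to
$f\circ z$ does not decrease $\ord-\gamma/2$. In particular, $h(\la)$ is
attained on an invariant functional.
\end{lem}
\begin{proof}
Take a longest product that does not kill all the $f_i$. A root vector from
$\fu_j$ lowers the order by at most one, and it lowers the depth by $j\ge2$.
\end{proof}

In the rest of the paper $\la=k\om_3+a\om_4+b\om_5$. To an invariant $f$ of
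depth $\gamma$ we attach the function
\[
f(x,\phi,v)=f(\exp(x)g\ell_\la),\qquad
x\in\fu_1,\quad g\in SL(V),\quad \phi=ge,\quad v=gv_0 .
\]
It is a form of degree $\gamma$ in $x$ and of bidegree $(a,k)$ in
$(\phi,\phi\wedge v)$. In other words, it belongs to
$S^\gamma(\fu_1^*)\T H^0(\Fl,\cO(a,k))$, where $\Fl$ is the variety of flags
of type $(2,3)$ in $V$. Let $m(f)$ be its multiplicity at the flag
$V_2\subset V_3$ for general $x$.

\begin{lem}\label{lem:poly}
The invariant functionals of depth $\gamma$ on $L_\la$ correspond to those
$f\in S^\gamma(\fu_1^*)\T H^0(\Fl,\cO(a,k))$ for which
\begin{equation}\label{eq:deg}
\deg_s f(x+s\,y\T\phi,\phi,v)\le b\quad\text{ for all }x,\phi,v
\text{ and all }y\in A .
\end{equation}
Moreover, $\ord f=\gamma+m(f)$.
\end{lem}
\begin{proof}
Let $X$ be the flag variety of the nodes $3,4,5$, with base point $o$. Let
$P^-$ be the parabolic subgroup with unipotent radical $\exp\fu$. Its open
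orbit $P^-o$ is $\exp(\fu)\times\Fl$. The invariant sections of depth $\gamma$
over this orbit form the space $S^\gamma(\fu_1^*)\T H^0(\Fl,\cO(a,k))$, and
the formula for the order follows.

The complement of the orbit is an irreducible Schubert divisor with dense
orbit $P^-s_5o$. The curve $\exp(s\,y_0\T e)o$ has degree $b$ and meets this
divisor transversally in $s_5o$, at $s=\infty$. So the order of pole of a
section along the divisor can be computed on a general $P^-$-translate of the
curve. It equals the general value of the left hand side of \eqref{eq:deg},
minus $b$.
\end{proof}

For a nonzero homogeneous $f\in L_\la^*$ of depth $\gamma$ we put
\[
\delta(f)=\tfrac83k+3a+2b+\tfrac12\gamma-\ord f,\qquad
\tau(f)=\tfrac12\gamma-\tfrac23k-a-2b .
\]
Both numbers are additive in products.

\begin{example}\label{ex}
View $x$ as a map $A^*\to W$. The vector $\wedge^4(x+s\,y\T\phi)\in\wedge^4W$
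is linear in $s$, and the coefficient of $s$ is divisible by $\phi$. So a
coordinate $f_{(5)}$ of $\wedge^4x$ lies in $L_{\om_5}^*$, and a nonzero
coordinate $f_{(4)}$ of $(\wedge^4x)\wedge e\wedge\phi$ lies in $L_{\om_4}^*$.
Both have depth $4$, and their orders are $4$ and $5$. Hence
\[
\delta(f_{(5)})=\delta(f_{(4)})=0,\qquad \tau(f_{(5)})=0,\qquad
\tau(f_{(4)})=1 .
\]
\end{example}

\section{Geometry}\label{sec:geom}
The functionals of Example \ref{ex} record two subspaces of $W$: the image
$\xi$ of $x$, and $\eta=\xi+\bC e+\bC\phi$. When these are fixed, $\phi$ runs
over a surface. We study the restrictions of all invariant functionals to
this surface.

\subsection{The surface}
Let $\cB$ be the irreducible projective variety of pairs of subspaces
$\xi\subset\eta\subset W$ with $\dim\xi=4$, $\dim\eta=6$ and $e\in\eta$. For a
general pair, the Grassmannian $\Gr(2,V)\subset\bP(W)$ meets
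\begin{itemize}
\item $\bP(\eta)$ in a smooth quintic del Pezzo surface $S_0$, with no line
through $e$;
\item $\bP(\xi+\bC e)$ in a smooth elliptic quintic curve $C$ through $e$;
\item $\bP(\xi)$ in five points $z_1,\dots,z_5$ of $C$, any four of which span
$\xi$.
\end{itemize}
Let $S$ be the blow-up of $S_0$ at $e,z_1,\dots,z_5$, with exceptional curves
$E,T_1,\dots,T_5$. Put $T=\sum T_i$ and let $H$ be the hyperplane class. The
strict transform of $C$, again denoted by $C$, has class $H-T-E=-K_S$.

The blow-up of $S_0$ at $e$ alone is a quartic del Pezzo surface. The class
$\Lambda=H-2E$ maps it birationally to a plane, contracting the five lines that
meet $E$ to points $o_1,\dots,o_5$. Let $\rho:S\to\bP^2$ be the resulting
morphism. It embeds $E$ as a conic and $C$ as a cubic.

We take the pair $(\xi,\eta)$ \emph{very general}, that is, outside countably
many proper closed subsets of $\cB$.

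\begin{lem}\label{lem:surface}
The class $2\Lambda-T$ contains a $(-1)$-curve $Q$, which $\rho$ embeds as a
conic. It meets $C$ transversally in one point $q$. Let $\oS$ be the
contraction of $Q$ and let $D\subset\oS$ be the image of $C$. Then $D^2=0$,
the line bundle $\cO_D(D)$ is not torsion, and every other curve on $\oS$
meets $D$.
\end{lem}
\begin{proof}
We first show that the kernel of $\Pic S\to\Pic C$ is generated by $H-T$. Each
additional relation is a closed condition, so it suffices to give one example.
Take a smooth plane cubic and very general points $o_1,\dots,o_5$,
$z_1,\dots,z_4$ on it. Together with the class of a line they are linearly
independent in its Picard group. Blow up the $o_j$ and contract the conic
through them. This gives a smooth quintic del Pezzo surface, which is a linear
section of $\Gr(2,V)$. We move the image of the conic to $e$ by an element of
$SL(V)$, and we let $\xi$ be the span of $z_1,\dots,z_4$. This is the required
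example.

The class $2\Lambda-T$ contains an effective divisor $Q$, with
$Q\cdot\Lambda=2$, $Q\cdot C=1$ and $Q^2=-1$. As $C\cdot\Lambda=3$, the curve
$C$ is not a component of $Q$. A component disjoint from $C$ would have class
a nonzero multiple of $H-T$. This is impossible, since
$(H-T)\cdot\Lambda=5$. So $Q$ is irreducible, and it is a $(-1)$-curve.

The pullback of $D$ is $C+Q$, which has square zero and is not proportional to
$H-T$. Finally, a curve on $\oS$ disjoint from $D$ would pull back to a nonzero
multiple of $H-T$ orthogonal to $Q$, whereas $(H-T)\cdot Q=5$.
\end{proof}

We keep the same letters for the images of classes in
$\Pic\oS=\Pic S/\bZ Q$. On $\oS$ one has
\begin{equation}\label{eq:classes}
H=\Lambda+2E,\qquad T=2\Lambda,\qquad D=E-\Lambda,\qquad
D\cdot\Lambda=D\cdot E=5 .
\end{equation}

\subsection{Two vector bundles}
Fix $x_0\in A\T W$ with image $\xi$, and choose $p_i\in A^*$ such that
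$x_0(p_i)$ spans $z_i$. Let $\cF\subset V\T\cO_S$ be the tautological bundle of
rank two. We define three vector bundles on $S$:
\begin{itemize}
\item $\cA\subset A\T\cO_S$ consists of the sections killed by $p_i$ along
$T_i$ for all $i$;
\item $\cN\subset (V\T\cO_S)/\cF$ consists of the sections with values in
$V_3/V_2$ along $E$;
\item $\cM=\rho^*\Omega^1_{\bP^2}(1)$, whose fiber at $z$ is the space of linear
forms vanishing at $\rho(z)$.
\end{itemize}
Their first Chern classes are $-T$, $\Lambda$ and $-\Lambda$. For a bundle of
rank $r$ we put $\Delta=c_1^2/2r-\mathrm{ch}_2$. This number does not change
under twists by line bundles.

\begin{lem}\label{lem:bundles}
Over $S\setminus Q$ one has $\cA\simeq\cM\oplus\cM$. The bundles $\cM$ and
$\cN$ extend from $S\setminus Q$ to vector bundles $\oM$ and $\oN$ on $\oS$.
Both are stable on $D$, and $\Delta(\oM)=3/4$, $\Delta(\oN)=4/3$.
\end{lem}
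\begin{proof}
Identify the conic $\rho(Q)$ with $\bP^1$, so that linear forms on $\bP^2$
become binary quadratic forms. Any four of the $p_i$ are independent. So we can
identify $A$ with the space of binary cubic forms in such a way that $p_i$ is
proportional to the evaluation at $\rho(z_i)$. Multiplication of forms gives a
map $\bC^2\T\cM\to\cA$. Its determinant is a nonzero section of
$\cO(2\Lambda-T)$, so it vanishes only on $Q$.

Recall that a bundle which is trivial on $Q$ descends to $\oS$. Since
$\cM|_Q=\cO(-1)^2$, the bundle $\cM(-Q)$ descends to a bundle $\oM$ with
$\Delta=3/4$. The bundle $\cM|_C\subset\cO_C^3$ has degree $-3$. A line
subbundle of degree at least $-1$ would have a globally generated dual, so it
would be trivial. It would then give a linear form vanishing on the cubic.
Hence $\cM|_C$ is stable.

We turn to $\cN$. The projection $\cF\to (V/V_2)\T\cO_S$ vanishes on $E$, so it
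gives a map $\cF(E)\to (V/V_2)\T\cO_S$. The minors of this map come from the
three Pl\"ucker coordinates that vanish on $V_2\wedge V$. They are independent
on $S_0$, because $\eta+V_2\wedge V=W$. So they form a basis of
$H^0(\cO(\Lambda))$. Thus $V/V_2$ is the space of linear forms on $\bP^2$, and
$\cF(E)=\cM$.

The vector $v_0$ defines a line in $\bP^2$. This line is general, since the
stabilizer of $V_2$ acts on $\cB$. We write $\Lambda$ also for its preimage in
$S$. On $\Lambda$ the section $v_0$ of $\cM$ gives a line subbundle
$\cK\simeq\cO_\Lambda(-E)$ of $\cF|_\Lambda$. It has degree $-2$ and lies in
$V_3\T\cO_\Lambda$.

We claim that $\cK$ embeds $\Lambda$ in $\bP(V_3)$ as a conic. Over $E$ we have
$\bP(\cM)=\bP(\cF)=\bP(V_2)\times E$. A trivialization of this bundle is unique
up to an automorphism of $\bP^1$. One of them sends a line through a point of
$\rho(E)$ to its second intersection with $\rho(E)$. Hence $\cK$ takes two
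different values in $\bP(V_2)$ at the two points of $\Lambda\cap E$. Elsewhere
it is not contained in $V_2$. So its image spans $\bP(V_3)$, and the claim
follows.

The determinant of the natural map $V_3\T\cO_S\to\cN$ has divisor $\Lambda$,
and the kernel of this map along $\Lambda$ is $\cK$. So $\cN$ is the sheaf of
$V_3$-valued functions with at most a simple pole on $\Lambda$ and polar part
in $\cK$. In particular, $\cN/(V_3\T\cO_S)=\cO_\Lambda(-1)$ and
$\mathrm{ch}_2(\cN)=-3/2$. Any three points of a conic are independent.
Therefore
\[
\cN|_Q=\cO(1)^2\oplus\cO,\qquad
\cN|_C=\bigoplus_{z\in\Lambda\cap C}\cO_C(z),
\]
and the fiber of $\cO(1)^2$ at $q$ contains the fiber of none of the three
summands $\cO_C(z)$.

Let $\cN'$ be the kernel of the surjection $\cN\to\cO_Q$. Then $\cN'|_Q$ is an
extension of $\cO(1)^2$ by $\cO_Q(-Q)=\cO(1)$. So $\cN'(Q)$ descends to a bundle
$\oN$. From $c_1(\cN')=\Lambda-Q$ and $\mathrm{ch}_2(\cN')=-2$ we get
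$\Delta=-2/3+2=4/3$. The bundle $\cN'|_C$ has degree $2$. A destabilizing
subbundle would have slope at least $1$, so it would be a sum of some of the
pairwise non-isomorphic bundles $\cO_C(z)$. But $\cN'|_C$ contains none of
them.
\end{proof}

For integers $l,k\ge0$ and $B\in\Pic\oS\T\bQ$ we put
\[
\cV_{l,k}(B)=S^l\oM^*\T S^k\oN^*\T
\cO\bigl(B-\tfrac l2\Lambda+\tfrac k3\Lambda\bigr),
\]
provided that the last class is integral. By the \emph{slope} of a torsion free
sheaf on $\oS$ we mean $c_1\cdot D/\mathrm{rank}$. The bundle $\cV_{l,k}(B)$ has
slope $B\cdot D$, and its restriction to $D$ is semistable.

\begin{lem}\label{lem:lift}
If $B\cdot D>0$ and $t\gg0$, then every section of $\cV_{l,k}(B+tD)$ over $D$
extends to $\oS$.
\end{lem}
\begin{proof}
The restrictions of these bundles to $D$ have no $H^1$. So the maps
$H^1(\cV_{l,k}(B+(t-1)D))\to H^1(\cV_{l,k}(B+tD))$ are surjective, and hence
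bijective for large $t$.
\end{proof}

\subsection{Restriction and extension}
Let $f\neq0$ be an invariant homogeneous functional. We substitute in
$f(x,\phi,v)$ a local generator $\phi$ of $\cO(-H)$, a local section $v$ of
$\cN$, and $x=(g\T1)x_0$, where $g$ is a local homomorphism $\cA\to A\T\cO_S$.
The result is a rational section $\sigma(f)$ of
\[
S^\gamma(\cA\T A^*)\T S^k\cN^*\T\cO((a+k)H).
\]
It is nonzero for general $(\xi,\eta)$, because the arguments fill a dense set
as the pair varies. Let $w(f)$ be its order of vanishing along $C$ for a
general pair. The map $\sigma$ respects sums and products, so $w$ has the usual
properties of a valuation.

\begin{prop}\label{prop:restrict}
The section $\sigma(f)$ is a regular section on $\oS$ of a direct sum of
bundles
\[
\cV_{l,k}\bigl(\delta(f)E+\tau(f)D\bigr),\qquad 0\le l\le\gamma .
\]
One has $\delta(f)\ge0$. If $k=0$ and $\delta(f)=0$, then $w(f)=\tau(f)$.
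\end{prop}
\begin{proof}
Along $E$ the flag defined by $\phi$ and a general $v$ is $V_2\subset V_3$. So
$\sigma(f)$ vanishes on $E$ to order at least $m(f)$.

Poles can occur only along the $T_i$. Let $t$ be a local equation of $T_i$, and
normalize $\phi=x_0(p_i)+t\psi$ with $\psi$ regular. Choose $y\in A$ with
$p_i(y)=1$. Then $x_0=x'+y\T x_0(p_i)$ with $x'\in(\ker p_i)\T W$, so
\[
x_0=(x'-ty\T\psi)+t^{-1}(ty)\T\phi .
\]
The bundle $\cA$ is locally spanned by $\ker p_i$ and $ty$. Hence $(g\T1)x_0$
is the sum of a regular term and $t^{-1}g(ty)\T\phi$. By \eqref{eq:deg} the pole
of $\sigma(f)$ has order at most $b$.

Thus $\sigma(f)$ is regular after a twist by $bT-m(f)E$. Off $Q$ the bundle
$S^\gamma(\cA\T A^*)=S^\gamma(\cM^{\oplus8})$ is a sum of bundles
$S^l\cM^*\T\cO(-\frac{\gamma+l}2\Lambda)$. Sections extend over the point to
which $Q$ is contracted. By \eqref{eq:classes},
\[
(a+k)H+bT-m(f)E-\tfrac\gamma2\Lambda-\tfrac k3\Lambda=\delta(f)E+\tau(f)D,
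\]
which proves the first assertion.

The leading term of $\sigma(f)$ along $D$ gives a nonzero section over $D$ of
some $\cV_{l,k}(\delta(f)E+(\tau(f)-w(f))D)$. This is a semistable bundle of
slope $5\delta(f)$, so $\delta(f)\ge0$. Suppose that $k=0$ and $\delta(f)=0$.
Then $\gamma$ and $l$ are even. By \cite{A}, the endomorphism bundle of
$\oM|_D$ is the sum of the four line bundles of order dividing two. So
$\cV_{l,0}(0)|_D$ is a sum of torsion line bundles. Since $\cO_D(D)$ is not
torsion, $\tau(f)=w(f)$.
\end{proof}

Conversely, sections on the surface give functionals once denominators are
cleared.

\begin{prop}\label{prop:extend}
Let $k\ge0$ be divisible by $3$. For every large integer $t$ there are
$a,b\ge0$ and a nonzero invariant homogeneous
$f\in L^*_{k\om_3+a\om_4+b\om_5}$ with $\delta(f)\le1$ and $\tau(f)-w(f)=t$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:lift}, the bundle $\cV_{0,k}(E+tD)$ has a section that does
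not vanish identically on $D$. Twisting by a large multiple of $Q$, we get a
section $s_0$ on $S$ of a bundle
\[
S^k\cN^*\T\cO\bigl((a'+k)H-m_1T-m_0E\bigr).
\]
Comparison of classes by means of \eqref{eq:classes} gives
\begin{equation}\label{eq:numbers}
\tfrac83k+3a'-2m_1-m_0=1,\qquad 2m_1-a'-\tfrac23k=t .
\end{equation}
These bundles are defined in the family of surfaces over an open subset of
$\cB$. Our pair is very general, so by base change $s_0$ extends to a section
$s_{\xi,\eta}$ over a neighborhood $\cB'$ of it.

Choose a polynomial $u(\xi,\eta)$, of positive bidegree in the Pl\"ucker
coordinates, which vanishes on $\cB\setminus\cB'$ but not at our pair. Put
\[
F(\xi,\phi,v)=u(\xi,\xi\wedge e\wedge\phi)\;
s_{\xi,\,\xi+\bC e+\bC\phi}(\phi,v).
\]
This is a rational section of a line bundle on $\Gr(4,W)\times\Fl$, regular
where the first factor is nonzero. Replacing $u$ by a high power, we make $F$
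regular. Let $d$ be the degree of $F$ in $\xi$, and let $j$ be the degree of $u$
in $\eta$. Then $F$ has bidegree $(a,k)$ on $\Fl$, where $a=a'+j$.

On a general surface $F$ restricts to $\theta^js_{\xi,\eta}$, where $\theta$ is
a linear form with divisor $C+T+E$. For fixed general $\xi$ and varying $\eta$,
the tangent planes of $S_0$ at $e$ sweep out a dense subset of the tangent
space of $\Gr(2,V)$. The same holds at each $z_i$. Along $E$, the section
$v$ of $\cN$ may have an arbitrary first order term. It follows that $F$ has
multiplicity at least $m_0+j$ at the flag $V_2\subset V_3$. It also has
multiplicity at least $m_1+j$ along the incidence variety $\{\phi\in\xi\}$.

Put $f(x,\phi,v)=F(\wedge^4x,\phi,v)$, so that $\gamma=4d$. For general $x$ and
$y$, the points $\wedge^4(x+s\,y\T\phi)$ form a line in $\Gr(4,W)$ which meets
the incidence variety at $s=\infty$. So \eqref{eq:deg} holds with $b=d-m_1-j$,
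and $b\ge0$ because $f\ne0$. By Lemma \ref{lem:poly}, $f$ is an invariant
functional. We have $m(f)\ge m_0+j$ and $w(f)=j$. Now \eqref{eq:numbers} gives
$\delta(f)\le1$ and $\tau(f)=t+j$.
\end{proof}

\subsection{Positivity}
The aim of this subsection is to show that for $k>0$ the bound $\delta\ge0$
cannot be reached, even in the limit, when $\tau$ grows only linearly.

\begin{lem}\label{lem:stable}
A nonzero subsheaf of $\cV_{l,k}(B)$ of smaller rank has smaller slope.
\end{lem}
\begin{proof}
Let $\cP$ be the principal bundle with group $K=PGL_2\times PGL_3$ defined by
$\oM$ and $\oN$. Let $\cV=\cV_{l,k}(B)$ have rank $r$. Suppose that a subsheaf
$\cG$ of rank $0<j<r$ violates the claim. Then
$(\det\cG)^r\T(\det\cV)^{-j}$ is a line subsheaf of nonnegative slope in
$S^r(\wedge^j\cV)\T(\det\cV)^{-j}$. The latter bundle is associated with a
representation of $K$. The line subsheaf does not lie in the invariant part,
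because $\cV$ comes from an irreducible representation. Projecting away from
the invariants and saturating, we get a representation $U$ with $U^K=0$ and a
saturated line subsheaf $\cL\subset\cP\times_KU$ with $\cL\cdot D\ge0$.

By \cite{NS}, the bundle $\cP|_D$ is flat and unitary, and its monodromy group
is irreducible in both factors. Hence $\cL\cdot D=0$, and $\cL|_D$ is a flat
subbundle. By \cite{K}, the stabilizer of a line in the null cone of $U$ lies in
a proper parabolic subgroup. So the fibers of $\cL|_D$ are not in the null
cone. Some invariant form of degree $d>0$ therefore gives a section of
$\cL^{-d}$ with no zeros on $D$. By Lemma \ref{lem:surface} it has no zeros at
all. As $\Pic\oS$ is torsion free, $\cL$ is trivial.

We obtain an equivariant map $\cP\to U$. Its image lies in a single fiber of
$U\to U/\!\!/K$, which is not the null cone. By \cite{Lu}, this fiber maps
equivariantly onto its closed orbit $K/K'$. The group $K'$ is reductive, and
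$K'\ne K$ since $U^K=0$. So the structure group of $\cP$ reduces to $K'$. As
$\oS$ is simply connected, it reduces to the identity component of $K'$.

A proper connected subgroup of $K$ cannot surject onto both factors. If one of
the two projections is reducible, then $\oM$ or $\oN$ is a direct sum, contrary
to Lemma \ref{lem:bundles}. Otherwise the second projection is $SO_3$, which
lifts to $SL_3$. Then $3$ divides the degree of $\oN|_D$. But this degree
is $5$.
\end{proof}

Let $\pi:Y\to\oS$ be the fiber product of the bundles of lines in $\oM$ and
$\oN$; it has dimension five. There are rational classes $\zeta_1,\zeta_2$ on
$Y$ such that
\[
\pi_*\cO(l\zeta_1+k\zeta_2+B)=\cV_{l,k}(B),\qquad
K_{Y/\oS}=-2\zeta_1-3\zeta_2 .
\]
We omit $\pi^*$ from the notation and put
$\beta(l\zeta_1+k\zeta_2+B)=B\cdot D$.

\begin{lem}\label{lem:ample}
Let $M=l\zeta_1+k\zeta_2+B$ be a rational class with $l,k>0$ and $\beta(M)>0$.
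Then $M+tD$ is ample for $t\gg0$.
\end{lem}
\begin{proof}
The hypotheses survive the subtraction of a small ample class, so it is enough
to prove that $M+tD$ is nef. We may assume that $M$ is integral and
$\beta(M)>1$. Then $\pi_*\cO(M+tD)|_D$ is globally generated. For large $t$,
Lemmas \ref{lem:lift} and \ref{lem:surface} show that global sections generate
$\pi_*\cO(M+tD)$ outside a finite set. So the base locus of $M+tD$ lies in
finitely many fibers of $\pi$, and on these fibers the class is ample.
\end{proof}

\begin{prop}\label{prop:psef}
For real numbers $l\ge0$, $k>0$ and $\tau$, the class
$P=l\zeta_1+k\zeta_2+\tau D$ is not pseudoeffective.
\end{prop}
\begin{proof}
Suppose that it is. We show that $P$ is nef, and then that this contradicts
Lemma \ref{lem:bundles}. We use multiplier ideals $\cJ(\Theta)$ and the
following standard results: Nadel vanishing, restriction to a general fiber,
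and the formula for products \cite[Sections 9.4, 9.5]{L}.

Fix very ample classes $H_Y$ on $Y$ and $H_0$ on $\oS$. For each integer
$t\ge1$ choose a line bundle $M_t$ on $Y$, in such a way that the classes
$M_t-tP$ are bounded and
\begin{equation}\label{eq:ample}
M_t-tP-K_Y-5H_Y-2H_0\quad\text{is ample.}
\end{equation}
Put $\cV_t=\pi_*M_t$ and let $r_t$ be its rank.

\emph{Step 1. Global sections generate $\cV_t$ at a general point.}
Choose an effective $\bQ$-divisor $\Theta$ whose class is close to $tP$. We
require that \eqref{eq:ample} hold with $\Theta$ in place of $tP$, and that
$\beta(\Theta)<r_t^{-2}$. By Nadel vanishing and Castelnuovo--Mumford
regularity, the sheaves $M_t\T\cJ(\Theta)$ and
$\cG=\pi_*(M_t\T\cJ(\Theta))$ are globally generated. In particular
$\cG\neq0$. Let $\cG'\subset\cV_t$ be the saturation of $\cG$, which is
locally free.

Take a rational class $B'$ on $\oS$ with
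$B'\cdot D<\beta(M_t)-\beta(\Theta)$. We may subtract a multiple of $D$ from
$B'$ without changing $B'\cdot D$. So by Lemma \ref{lem:ample} we may assume
that $M_t-\Theta-K_{Y/\oS}-B'$ is ample. Let $n$ be such that $nB'$ is
integral. Let $Y^{(n)}$ be the $n$-fold fiber product of $Y$ over $\oS$, with
projections $\mathrm{pr}_i$. By Nadel vanishing on $Y^{(n)}$ and regularity on
$\oS$, the direct image on $\oS$ of
\[
\cO\Bigl(\sum_i\mathrm{pr}_i^*M_t-nB'+K_{\oS}+2H_0\Bigr)\T
\cJ\Bigl(\sum_i\mathrm{pr}_i^*\Theta\Bigr)
\]
is globally generated. It is a subsheaf of
$\cV_t^{\T n}(-nB'+K_{\oS}+2H_0)$. On a dense open set it coincides with the
corresponding twist of $\cG^{\T n}$. So global sections generically generate
the same twist of $(\cG')^{\T n}$. Since $D$ is nef, this twist has
nonnegative slope. Letting $n$ grow, we find that the slope of $\cG'$ is at
least $B'\cdot D$.

Hence the slope of $\cG'$ is at least $\beta(M_t)-\beta(\Theta)$. Distinct
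slopes of sheaves of rank at most $r_t$ differ by at least $r_t^{-2}$. So the
slope of $\cG'$ is at least the slope $\beta(M_t)$ of $\cV_t$. Lemma
\ref{lem:stable} gives $\cG'=\cV_t$.

\emph{Step 2. The class $P$ is nef.}
Let $\Gamma$ be an irreducible curve with $P\cdot\Gamma<0$. The class $P$ is
nef on the fibers of $\pi$. It is also nef on $\pi^{-1}(D)$, by semistability.
So $Z=\pi(\Gamma)$ is a curve different from $D$, and $Z\cdot D\ge1$.

Suppose that a section of $M_t$ vanishes to order exactly $j$ along $\Gamma$.
Choose an ample $H'$ such that $T_Y(H')$ is globally generated. Differentiating
$j$ times along suitable sections of $T_Y(H')$, we get a nonzero section of
$M_t+jH'$ on $\Gamma$. Therefore $j\ge c_1t$ for large $t$. Here and below the
$c_i$ are positive constants independent of $t$.

By Step 1 there are $r_t$ sections of $\cV_t$ with nonzero determinant. The
divisor of this determinant has intersection number $r_t\beta(M_t)\le c_2r_t$
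with $D$. So it contains $Z$ with multiplicity at most $c_2r_t$.

We now bound this multiplicity from below. Restrict to a disc transversal to
$Z$ at a general point, with coordinate $u$. Use affine coordinates on the
fibers of $\pi$, centered at a point of $\Gamma$. Our sections become
polynomials in three variables, of degree $O(t)$. The coefficient of a monomial
of degree $i$ vanishes in $u$ to order at least $c_1t-i$. Among the $r_t$
monomials, at least $c_3r_t$ have degree at most $c_1t/2$. So the determinant
vanishes to order at least $c_1c_3tr_t/2$. For large $t$ this is a
contradiction.

\emph{Step 3. Intersection numbers.}
Consider the bundle of lines in a rank $r$ bundle on a surface, with its
tautological class $\zeta$ normalized as above. The direct images of
$\zeta^{r-1}$, $\zeta^r$ and $\zeta^{r+1}$ are $1$, $0$ and $-\Delta$. Since
$D^2=0$, we get
\[
P^5=-10\,l^3k^2\Delta(\oM)-5\,lk^4\Delta(\oN).
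\]
This is negative if $l>0$. If $l=0$, then $P$ is pulled back from a nef class
on the fourfold of lines in $\oN$. The fourth power of that class is
$-k^4\Delta(\oN)<0$. Both cases are impossible for a nef class.
\end{proof}

\subsection{The cone and the generating function}
\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\la=k\om_3+a\om_4+b\om_5$. By Lemma \ref{lem:inv} there are invariant
homogeneous $f_n\in L^*_{n\la}$ with $\delta(f_n)/n\to\ve(k,a,b)$. So
$\ve\ge0$ by Proposition \ref{prop:restrict}. The product $f_{(4)}^af_{(5)}^b$
shows that $\ve(0,a,b)=0$.

Suppose that $k>0$ and $\ve(k,a,b)=0$. Choose a very general pair for which all
the $\sigma(f_n)$ are nonzero. By Proposition \ref{prop:restrict} there are
effective classes
\[
l_n\zeta_1+nk\zeta_2+\delta(f_n)E+\tau(f_n)D
\]
on $Y$. The depth of $f_n$ is $O(n)$, and hence so are $l_n$ and $\tau(f_n)$.
We divide by $n$ and pass to a convergent subsequence. The limit contradicts
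Proposition \ref{prop:psef}.

The function $\ve$ is homogeneous and subadditive, and it vanishes for $k=0$.
So it does not increase in $a$ and $b$. Proposition \ref{prop:extend} gives
$a_n,b_n$ with $\ve(3n,a_n,b_n)\le1$. Hence $\ve(k,a,b)\le k/3n$ as soon as
$3na\ge ka_n$ and $3nb\ge kb_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Suppose that $\Sigma$ is polyhedral. By Lemma \ref{lem:h} the function
$\ve(1,a,a)$ is then affine in $a$ for large $a$. But it is positive and tends
to zero, which is impossible. The second assertion follows from Lemma
\ref{lem:rational}.
\end{proof}

Fix an enumeration of the positive roots and a monomial order refining the
total degree. Vinberg's essential monomials form a basis of each $L^a_\la$, and
the pairs consisting of $\la$ and an essential exponent form a semigroup
\cite{FFL3,G2}. The closed cone generated by this semigroup is the
Newton--Okounkov cone of $G/B$ for the given order.

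\begin{cor}
In type $E_8$ none of these Newton--Okounkov cones is polyhedral.
\end{cor}
\begin{proof}
Taking the weight and the degree of a monomial defines a proper linear map from
such a cone onto $\Sigma$.
\end{proof}

\section{A fixed highest weight}\label{sec:fixed}
In this section $\la=a\om_4+b\om_5$ with $a,b\ge1$, and
$R=\bigoplus_nL^*_{n\la}$. Let $R_j$ be the span of the homogeneous $f\in R$
with $\delta(f)\le j$. By Lemma \ref{lem:inv} and Proposition
\ref{prop:restrict}, $\delta$ is nonnegative on $R$. The space $R_0$ is a
subalgebra, and $R_1$ is a module over it.

\begin{prop}\label{prop:rank}
The $R_0$-module $R_1$ has infinite rank.
\end{prop}
\begin{proof}
For large $t$ let $f_t$ be given by Proposition \ref{prop:extend} with $k=0$.
Multiplication by $f_{(4)}$ or $f_{(5)}$ changes neither $\delta$ nor $\tau-w$,
by Proposition \ref{prop:restrict}. Since $a,b\ge1$, we may therefore assume
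that $f_t\in R_1$.

Suppose that $\sum_tg_tf_t=0$ is a nontrivial finite relation with
$g_t\in R_0$. The $f_t$ are invariant, and $\fu'$ acts by derivations which
preserve $R_0$. So by Lemma \ref{lem:inv} we may assume that the $g_t$ are
invariant. We may also assume that they are homogeneous, and that all nonzero
products $g_tf_t$ have the same highest weight and the same depth. Then these
products have the same value of $\tau$. Proposition \ref{prop:restrict} gives
$w(g_t)=\tau(g_t)$, so $w(g_tf_t)=\tau(g_tf_t)-t$. These values are pairwise
distinct, and so the sum cannot vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Suppose that such an algebra exists. Give its component of degree $(n,\mu,r)$
the second degree $n(3a+2b)+\gamma/2-r$. The number $d_j(n)$ of Lemma
\ref{lem:layers} then equals the dimension of
$R_j\cap\bigoplus_{i\le n}L^*_{i\la}$. By Proposition \ref{prop:rank}, for each
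$N$ there is an $n_0$ such that $d_1(n)\ge Nd_0(n-n_0)$ for all $n\ge n_0$.
This contradicts Lemma \ref{lem:layers}.
\end{proof}

Recall from \cite{F1} that the degenerate flag variety
$\Fl^a_\la\subset\bP(L^a_\la)$ is the closure of the orbit of the highest weight
line under the vector group $\exp(\fn_-^a)$.

\begin{cor}
There is no rational polytope $X$, of any dimension, with linear weight and
degree functions, such that the lattice points of $nX$ give the graded
character of $L^a_{n\la}$ for all $n$. The varieties $\Fl^a_\la$ and
$G[\ell_\la]\subset\bP(L_\la)$ have different Hilbert polynomials.
\end{cor}
\begin{proof}
The lattice points of the cone over $X$ form a finitely generated semigroup.
Its algebra would contradict Theorem \ref{thm:C}.

Taking the lowest terms of sections at the base point makes
$\bigoplus_n(L^a_{n\la})^*$ an algebra. Its subalgebra generated by
$(L^a_\la)^*$ is the homogeneous coordinate ring of $\Fl^a_\la$. If the Hilbert
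polynomials were equal, this subalgebra would have finite codimension. The
whole algebra would then be finitely generated, contrary to Theorem
\ref{thm:C}.
\end{proof}

\begin{rem}
The five points $z_i$ exist because $\dim A=4$, so the construction uses all of
$E_8$. It does not decide whether $\Sigma$ is polyhedral in types $F_4$, $E_6$
and $E_7$. We also do not know whether Theorem \ref{thm:C} holds for regular
weights.
\end{rem}

\end{document}
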